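\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
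\newcommand{\RM}{\operatorname{RM}}

\title[Commutative rings and the CBP]{The canonical base property for commutative rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loesch and Palac\'in determined which commutative unitary rings of finite Morley rank with no proper ideal of finite index have the Canonical Base Property (CBP). We give a short proof of their theorem. Both directions come down to whether the residue map is finite-to-one on some infinite definable set. The same method reproves their theorem on semidirect sums of Lie algebras in characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

Commutative rings were among the first algebraic structures to be examined with the tools of categoricity theory. Cherlin and Reineke \cite{CR76} described those of finite Morley rank in terms of local rings, and Podewski and Reineke \cite{PR74} found that the dual numbers over $\C$ are uncountably categorical without being almost strongly minimal.

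The dual numbers came up again much later, in connection with the Canonical Base Property (CBP). This property grew out of work of Pillay \cite{aP02} and of Pillay and Ziegler \cite{PZ03}, and was named by Moosa and Pillay \cite{MP08}. The first theory of finite rank known to lack it is due to Hrushovski, Palac\'in and Pillay \cite{HPP13}, and Loesch \cite{mL20} recast their example in terms of the dual numbers. Loesch and Palac\'in \cite[Corollary 6.13]{LP23} then placed it within the following classification.

\begin{thm}[Corollary \ref{C:Main}]\label{T:A}
Let $R$ be a commutative unitary ring of finite Morley rank in which every proper ideal has infinite index. Then $R$ has the CBP if and only if it is a finite direct product of fields and local rings of positive characteristic.
\end{thm}

Their proof, the only one we know of, starts from the theorem of Cherlin and Reineke. It analyses $R$ in its residue fields, which are almost strongly minimal by \cite[Lemma 3]{fW01}, and so determines the strongly minimal sets up to non-orthogonality. Zilber's Indecomposability Theorem and a lemma of Pillay on definable subgroups then turn the CBP into almost internality to these fields. Finally, characteristic $0$ is treated with the Cohen Structure Theorem and a study of triangular rings, and characteristic $p$ with multiplicative representatives.

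The aim of this note is to prove Theorem \ref{T:A} directly. We never have to identify the strongly minimal sets, and we use neither analysability nor any of the theorems named in the previous paragraph. For a local ring $R$ the proof consists of three observations.
\begin{enumerate}
\item Under the CBP, the residue map is finite-to-one on some infinite definable set (Proposition \ref{P:Finite}).
\item In characteristic $0$ such a set exists only if $R$ is a field, because otherwise derivations of the residue field move points along the fibres (Theorem \ref{T:Zero}).
\item If the residue map is injective on a strongly minimal set $D$, then a rank count shows that $R$ is internal to $D$ (Lemma \ref{L:Units}). In a field any $D$ will do. In residue characteristic $p$ one takes $D$ among the $p^k$-th powers, for $k$ large.
\end{enumerate}
Beyond basic stability theory, the proof relies on three textbook results, stated as Facts \ref{F:Modular}, \ref{F:Artin} and \ref{F:Der}. It also yields the accompanying statements on almost strong minimality \cite[Theorems 6.8 and 6.12]{LP23}. Since the first observation has a version for non-associative rings, we recover \cite[Theorem 4.9]{LP23} as well, without Ado's Theorem.

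\begin{thm}[Theorem \ref{T:Lie}]
For a non-abelian Lie algebra $\g$ of finite dimension over an algebraically closed field of characteristic $0$, the pure Lie ring $\g\ltimes\g^+$ is of finite Morley rank and fails the CBP.
\end{thm}

The results of \cite{LP23} on finite residue fields and on CM-trivial structures are not considered here.

Several of our ingredients are borrowed. The use of a generic point on a line goes back to \cite[Section 3.2]{HPP13}; compare \cite[Lemma 2.6]{aP02}, \cite[Section 4]{KP06} and \cite[Proposition 2.6]{LP23}. The exchange argument which follows it is standard, and appears for instance in the proof of \cite[Proposition 2.5]{mL20}. Automorphisms are built from derivations in \cite[Lemma 3.2]{HPP13} and \cite[Lemma 3.4]{LP23}, and the $p^k$-th powers are the multiplicative representatives used in \cite{LP23}. Lemma \ref{L:Units} adapts to rings a device known for fields from sum-product theory \cite{EM03,BKT04}; for related statements on definable fields see \cite[Lemma 3]{fW01} and \cite[Proposition 4.24]{HHP21}. Our contribution is to show that Proposition \ref{P:Finite} and Lemma \ref{L:Units} can replace the structure theory.

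\section{The Canonical Base Property}\label{s:CBP}

In this section we fix our terminology and derive the only consequence of the CBP that we need. We work with imaginaries in a large saturated model of a countable theory of finite Morley rank. Sets of parameters are small, and definable means definable with parameters. Write $\Dd$ for the family of all strongly minimal sets, and $\Pp$ for the family of those which are not locally modular.

\begin{definition}
Let $\Ff$ be $\Pp$ or $\Dd$. A type $\tp(c/C)$ is \emph{almost $\Ff$-internal} if $c\in\acl(B,d_1,\ldots,d_n)$ for some set $B\supseteq C$ independent from $c$ over $C$ and some elements $d_i$ of $B$-definable members of $\Ff$.

The theory has the \emph{CBP} if $\tp(\cb(\stp(u/v))/u)$ is almost $\Pp$-internal for all finite tuples $u$ and $v$. It has the \emph{weak CBP} if these types are almost $\Dd$-internal. A structure has either property if its theory does.
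\end{definition}

The two properties are in fact equivalent, by a result of Chatzidakis (see \cite[Remark 1.2]{HPP13}). We only use the obvious implication from the first to the second.

\begin{remark}\label{R:Trivial}
Suppose that the whole structure lies in $\acl(A\cup D_1\cup\dots\cup D_n)$, where the sets $D_i\in\Ff$ are $A$-definable. Then every type $\tp(c/C)$ is almost $\Ff$-internal: move $A$ and the $D_i$ by an automorphism over $C$ so that $A$ becomes independent from $c$ over $C$. When $n=1$ the structure is called \emph{almost strongly minimal}. In particular, such a structure has the weak CBP.
\end{remark}

The next fact holds because locally modular strongly minimal sets are one-based, whereas infinite fields are not; see \cite{HP87} and \cite[Chapters 2 and 4]{aP96}.

\begin{fact}\label{F:Modular}
Let $D$ be strongly minimal. If $\dcl(A\cup D)$ contains an infinite definable field for some set of parameters $A$, then $D\in\Pp$.
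\end{fact}

Now let the ambient structure be a ring $R$, not necessarily associative or unitary, and set
\[
N=\{a\in R \mid aR \text{ is finite}\}.
\]
An element $a$ lies in $N$ exactly when the kernel of $z\mapsto az$ has finite index, that is, when it contains the connected component of $(R,+)$. Thus $N$ is a $\emptyset$-definable additive subgroup. For the rings of Theorem \ref{T:A} it is zero; the quotient below matters only in Section \ref{s:Lie}.

\begin{prop}\label{P:Finite}
Assume that $R$ has the weak CBP. Every definable function $f$ on $R/N$ with infinite image is finite-to-one on some infinite definable set $Y\subseteq R/N$.
\end{prop}

\begin{proof}
Let $f$ be defined over a finite tuple $s$, and choose $a\in R$ such that $e=f(a+N)$ is not in $\acl(s)$. Let $x$ and $b$ be independent generics of $(R,+)$ over $s,a$, and put
\[
y=ax+b,\qquad u=(s,x,y),\qquad c=\cb(\stp(u/s,a,b)).
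\]
Being a translate of $b$, the element $y$ is generic over $s,a,x$. So the pair $x,y$ is independent from $s,a$, and hence $e\notin\acl(u)$.

We first check that $a+N\in\dcl(c)$. An automorphism $\tau$ fixing $c$ fixes the global non-forking extension of $\stp(u/s,a,b)$. A realisation $(s,x',y')$ of this extension therefore satisfies $ax'+b=y'=\tau(a)x'+\tau(b)$. As $x'$ is generic over $R$, the set
\[
\{z\in R\mid (a-\tau(a))z=\tau(b)-b\}
\]
has the same Morley rank as $R$. It is a coset of the kernel of $z\mapsto(a-\tau(a))z$, so this kernel has finite index and $a-\tau(a)\in N$, as required.

By the weak CBP, we have $a+N\in\acl(B,d_1,\ldots,d_n)$ for some $B\supseteq u$ independent from $c$ over $u$ and some $d_i$ of Morley rank at most $1$ over $B$. Since $e\in\dcl(u,c)\setminus\acl(u)$, independence gives $e\notin\acl(B)$. Enlarge $B$ by a maximal subset of $\{d_1,\ldots,d_n\}$ for which $e\notin\acl(B)$ remains true. For each remaining $d_i$ we have $e\in\acl(B,d_i)\setminus\acl(B)$. By symmetry $d_i$ forks with $e$ over $B$, and so $d_i\in\acl(B,e)$. Consequently
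\[
a+N\in\acl(B,e)\quad\text{and}\quad e\notin\acl(B).
\]
Choose a formula $\varphi(z,w)$ over $B$ which holds of $(a+N,e)$ and has finitely many solutions $z$ for every $w$. Then $f$ is finite-to-one on $Y=\{z\in R/N\mid\varphi(z,f(z))\}$. The $B$-definable set $f(Y)$ contains $e$, so $Y$ is infinite.
\end{proof}

\section{Commutative unitary rings}\label{s:Rings}

In this section we prove Theorem \ref{T:A}. All rings are commutative and unitary, and are regarded in the pure language of rings. We recall two results from algebra; see \cite[Chapter 8]{AM69} and \cite[Chapter II, Section 17]{ZS58} respectively.

\begin{fact}\label{F:Artin}
An Artinian ring is a finite direct product of local rings, and the maximal ideal of an Artinian local ring is nilpotent.
\end{fact}

\begin{fact}\label{F:Der}
Let $F\subseteq K$ be fields of characteristic $0$ and let $t\in K$ be transcendental over $F$. Some derivation $\delta:K\to K$ vanishes on $F$ and satisfies $\delta(t)=1$.
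\end{fact}

The part of the description from \cite{CR76} that we need follows from a comparison of ranks.

\begin{lemma}\label{L:Artin}
A ring $R$ of finite Morley rank with no proper ideal of finite index is Artinian.
\end{lemma}

\begin{proof}
Let $I\subsetneq J$ be finitely generated, hence definable, ideals. For $a\in J\setminus I$, the kernel of the map $R\to J/I$, $r\mapsto ra+I$, is a proper ideal. So $J/I$ is infinite and $\RM(I)<\RM(J)$. Thus chains of finitely generated ideals have length at most $\RM(R)$. It follows that every ideal is finitely generated, and then that $R$ is Artinian.
\end{proof}

From now on, let $R$ be as in the lemma and fix a decomposition
\[
R=R_1\times\dots\times R_n
\]
into local rings. Each $R_i$ is a quotient of $R$, so its maximal ideal $\m_i$ is nilpotent and its residue field $K_i$ is infinite. These objects are definable, since $R_i=e_iR$ for an idempotent $e_i$ and $\m_i$ is its set of non-units. In an elementary extension of $R$ the same idempotents give a decomposition into local rings with infinite residue fields, so again no proper ideal has finite index. The characteristic of each factor, and whether it is a field, do not change. We may therefore assume that $R$ is a large saturated model.

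\subsection{Characteristic zero}
Here Proposition \ref{P:Finite} is applied to a residue map.

\begin{theorem}\label{T:Zero}
If some factor $R_i$ has characteristic $0$ and is not a field, then $R$ does not have the weak CBP. Hence it fails the CBP and is not almost strongly minimal.
\end{theorem}

\begin{proof}
Write $K=K_i$ and let $\pi:R\to K$ be the natural map. The field $K$ has characteristic $0$, since a prime number lying in $\m_i$ would be nilpotent in $R_i$. Pick $\eps\neq0$ in the last non-zero power of $\m_i$. Then $\pi(\eps)=0$ and $\eps\cdot\ker\pi=0$. So $\eps^2=0$, and the ideal $R\eps$ is a one-dimensional vector space over $K$.

For a derivation $\delta$ of $K$, consider the additive map
\[
\sigma:R\to R,\qquad r\mapsto r+\delta(\pi r)\,\eps.
\]
It satisfies
\[
\sigma(r)\sigma(r')=rr'+\big(\pi(r)\delta(\pi r')+\delta(\pi r)\pi(r')\big)\eps=\sigma(rr'),
\]
and the map attached to $-\delta$ is its inverse. Thus $\sigma$ is an automorphism of $R$, which fixes $\eps$.

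Suppose that $R$ has the weak CBP. If $aR$ is finite, then the annihilator of $a$ is an ideal of finite index, so $a=0$. Hence $N=0$, and Proposition \ref{P:Finite} provides an infinite set $Y\subseteq R$, definable over some $b_1,\ldots,b_k\in R$, on which $\pi$ is finite-to-one. The set $\pi(Y)$ is infinite, so uncountable by saturation. We can thus choose $y\in Y$ with $\pi(y)$ transcendental over $F=\Q(\pi b_1,\ldots,\pi b_k)$, and then a derivation $\delta$ vanishing on $F$ with $\delta(\pi y)=1$. The corresponding automorphism $\sigma$ fixes $b_1,\ldots,b_k$. Therefore $Y$ contains the elements
\[
\sigma^j(y)=y+j\eps\qquad(j\in\N).
\]
They are pairwise distinct and lie in a single fibre of $\pi$, a contradiction.
\end{proof}

\begin{remark}
The theorem applies to every local ring $S$ of finite Morley rank and characteristic $0$ which is not a field, since the condition on ideals is then automatic. Indeed, suppose that a prime $p$ lies in the maximal ideal. The descending chain condition on definable subgroups gives $p^k=p^{k+1}r$ for some $k$ and some $r\in S$. As $1-pr$ is a unit, we get $p^k=0$, which is absurd. So the residue field has characteristic $0$ and is infinite.
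\end{remark}

\subsection{Fields and positive characteristic}
One lemma deals with both of the remaining kinds of factor.

\begin{lemma}\label{L:Units}
Let $S$ be a definable ring of finite Morley rank, and let $D\subseteq S$ be an infinite definable set such that $x-y$ is a unit of $S$ for all distinct $x,y\in D$. Then $S\subseteq\dcl(A\cup D)$ for some finite set $A$.
\end{lemma}

\begin{proof}
Consider the tuples $(a_1,\ldots,a_k)$ from $S$ for which the map
\[
D^k\to S,\qquad (x_1,\ldots,x_k)\mapsto a_1x_1+\dots+a_kx_k
\]
is injective. The tuple $(1)$ is one of them, and all of them satisfy $k\le\RM(D^k)\le\RM(S)$. Fix one of maximal length. Given $r\in S$, maximality yields distinct tuples $(x_0,\ldots,x_k)$ and $(y_0,\ldots,y_k)$ in $D^{k+1}$ with
\[
rx_0+\sum_{j=1}^k a_jx_j=ry_0+\sum_{j=1}^k a_jy_j.
\]
Injectivity rules out $x_0=y_0$, so
\[
r=(x_0-y_0)^{-1}\sum_{j=1}^k a_j(y_j-x_j).
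\]
Take for $A$ the elements $a_1,\ldots,a_k$ together with the parameters of $S$.
\end{proof}

\begin{theorem}\label{T:Positive}
Suppose that each factor $R_i$ is a field or has positive characteristic. Then there are a finite set $A$ and $A$-definable sets $D_1,\ldots,D_n\in\Pp$ with $R\subseteq\dcl(A\cup D_1\cup\dots\cup D_n)$. Hence $R$ has the CBP, and it is almost strongly minimal if it is local.
\end{theorem}

\begin{proof}
Fix a factor $S=R_i$, with maximal ideal $\m$ and residue field $K$. We first find an infinite definable set $X\subseteq S$ on which the residue map is injective. If $S$ is a field, take $X=S$. Otherwise $K$ has characteristic $p>0$. Choose $k$ with $\m^k=0$, and put
\[
q=p^k,\qquad X=\{x^q\mid x\in S\}.
\]
If $x\equiv y \pmod{\m^j}$ with $j\ge1$, then
\[
x^p-y^p=(x-y)(x^{p-1}+x^{p-2}y+\dots+y^{p-1})\in\m^{j+1},
\]
because the second factor is congruent to $px^{p-1}$, and so to $0$, modulo $\m$. By iteration, $x\equiv y\pmod{\m}$ implies $x^q=y^q$. On the other hand, $x\not\equiv y\pmod{\m}$ implies $x^q\not\equiv y^q\pmod{\m}$, as the Frobenius map of $K$ is injective. Since $K$ is infinite, the set $X$ is as required.

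Let $D_i$ be a strongly minimal subset of $X$. The difference of two distinct elements of $D_i$ lies outside $\m$, so it is a unit of $S$. Lemma \ref{L:Units} gives $S\subseteq\dcl(A_i\cup D_i)$ for some finite set $A_i$, over which we may assume that $S$ and $D_i$ are defined. Then $K\subseteq\dcl(A_i\cup D_i)$ too, so $D_i\in\Pp$ by Fact \ref{F:Modular}. Now set $A=A_1\cup\dots\cup A_n$. The last assertion follows from Remark \ref{R:Trivial}.
\end{proof}

Theorems \ref{T:Zero} and \ref{T:Positive} have complementary hypotheses, and they apply to any decomposition of $R$ into local rings. Such a decomposition exists by Lemma \ref{L:Artin} and Fact \ref{F:Artin}, so the classification is proved.

\begin{cor}\label{C:Main}
Let $R$ be a commutative unitary ring of finite Morley rank in which every proper ideal has infinite index. Then $R$ has the CBP if and only if it is a finite direct product of fields and local rings of positive characteristic. \qed
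\end{cor}

\begin{remark}
In Theorem \ref{T:Positive} each $D_i$ injects definably into $K_i$, so $R$ is also internal to its residue fields. In the arXiv version of \cite{LP23} this is deduced from Lemma 6.5, which asserts in all characteristics that the maximal ideal is internal to the residue field. That assertion requires a restriction on the characteristic. Let a derivation $\delta$ of $\C$ act on $\C[t]/(t^3)$ through the coefficients. The automorphism $\exp(t\delta)$ is trivial on the residue field and sends $\alpha t$ to $\alpha t+\delta(\alpha)t^2$, and a non-zero $\delta$ can be chosen to vanish on any given countable set. The proof above does not depend on that lemma.
\end{remark}

\section{Lie algebras}\label{s:Lie}

We close with a second application of Proposition \ref{P:Finite}. For a Lie algebra $\g$ over a field $K$, the semidirect sum $\g\ltimes\g^+$ of $\g$ with its adjoint module can be written as $\g\oplus\eps\g$, with bracket
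\[
[a_0+\eps a_1,\,b_0+\eps b_1]=[a_0,b_0]+\eps\big([a_0,b_1]+[a_1,b_0]\big).
\]

\begin{theorem}\label{T:Lie}
Let $\g$ be a non-abelian Lie algebra of finite dimension over an algebraically closed field $K$ of characteristic $0$. The pure Lie ring $L=\g\ltimes\g^+$ is of finite Morley rank and fails the CBP.
\end{theorem}

\begin{proof}
Fix a basis of $\g$. In the resulting coordinates $L$ is definable in $K$, so it has finite Morley rank. After extending scalars we may assume that $K$, and with it $L$, is a large saturated model. Since $L$ is torsion-free, the subgroup $N$ is the centre of $L$.

Choose a non-central $w\in\g$. The definable function
\[
f:L/N\to L,\qquad a_0+\eps a_1+N\mapsto[a_0+\eps a_1,\eps w]=\eps[a_0,w]
\]
has infinite image. If $L$ had the CBP, then by Proposition \ref{P:Finite} this function would be finite-to-one on an infinite set $Y\subseteq L/N$, definable over some finite $A\subseteq L$. Let $F\subseteq K$ be the field generated by the structure constants of $\g$ and by the coordinates of $w$ and of the elements of $A$. As $f(Y)$ is uncountable, there is $y=y_0+\eps y_1$ such that $y+N\in Y$ and some coordinate $t$ of $[y_0,w]$ is transcendental over $F$.

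Take $\delta$ as in Fact \ref{F:Der} and let it act on $\g$ coordinatewise. It vanishes on the structure constants, so $\delta[a,b]=[\delta a,b]+[a,\delta b]$ for all $a,b\in\g$. Therefore
\[
\sigma(a_0+\eps a_1)=a_0+\eps(a_1+\delta a_0)
\]
defines an automorphism of $L$, which fixes $A$ pointwise. The cosets
\[
\sigma^j(y)+N=y+j\,\eps\,\delta y_0+N\qquad(j\in\N)
\]
all belong to $Y$ and have the same image under $f$. They are pairwise distinct, because $[\eps\,\delta y_0,w]=\eps\,\delta[y_0,w]\neq0$. This contradicts the choice of $Y$.
\end{proof}

\end{document}
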